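\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Hook weights and crepant resolutions]{Hook Weights and the Crepant Resolution Conjecture for Toric $A$-Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ross's theorem that the Donaldson-Thomas crepant resolution conjecture holds for toric Calabi-Yau $3$-orbifolds with transverse $A$-singularities. Resolving a vertex inverts some of its hook weights, and the edge terms compensate.
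\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}

A Calabi-Yau orbifold and a crepant resolution of its coarse space are expected to have equivalent curve counts. In Donaldson-Thomas theory, Bryan--Cadman--Young gave this expectation the following form.

\begin{conjecture}[\cite{bcy}, Conjecture 1]\label{conj:crc}
Let $W$ be the crepant resolution of a hard-Lefschetz Calabi-Yau $3$-orbifold $\cZ$. After a change of variables,
\[
DT_{mr}(\cZ)=\frac{DT(W)}{DT_{exc}(W)}.
\]
\end{conjecture}

The three series are defined in Section \ref{sec:dt}. Our purpose is to give a simpler proof of the following theorem of Ross \cite{ross}, in the same generality and with the same change of variables.

\begin{maintheorem}[Theorem \ref{thm:global}]
Every toric Calabi-Yau $3$-orbifold with transverse $A$-singularities satisfies Conjecture \ref{conj:crc}.
\end{maintheorem}

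The topological vertex formalism of \cite{bcy} computes both sides as sums over partitions placed on the edges of a graph. A partition $\nu$ on an orbifold edge contributes a product $\prod_h(1-h)^{-1}$ over its hook weights at each end of the edge. We show that resolving a vertex has only one effect: it replaces $h$ by $h^{-1}$ whenever $h$ has negative degree in the exceptional curves. This multiplies the vertex by a signed monomial $M_\nu$. The edge term is multiplied by $M_\nu^{-2}$, and an edge has two ends, so the theorem follows. Both statements are read off from one self-dual Laurent polynomial (Lemma \ref{lem:hooks}).

The inputs are the vertex formalism, which is also the starting point of \cite{ross}, and two textbook identities for skew Schur functions.

\subsection{Relation to other work}

From Ross \cite{ross} we take the division into a vertex statement and an edge statement, the matching of partitions by $n$-quotients, and the normalization of the vertex. Theorem \ref{thm:vertex} is his vertex correspondence, with a different description of the monomial. He finds that monomial by interlacing truncated products of vertex operators and passing to a limit. The limit is described by an eight-case lemma and is identified by two nested inductions on border strips. Lemma \ref{lem:hooks} replaces all of this, and the sign of the monomial never has to be computed.

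Following work of Calabrese \cite{cal} and Bryan--Steinberg \cite{bs}, Beentjes--Calabrese--Rennemo \cite{bcr} proved Conjecture \ref{conj:crc} for orbifolds with projective coarse space, by wall-crossing in the motivic Hall algebra. They also showed that it must be read as an equality of rational functions, as it is here. They note that their method needs further input for the Behrend-weighted invariants of quasi-projective targets. Liu \cite{liu} relates the one-leg case of the conjecture to geometric engineering and to 3d mirror symmetry.

Our tools come from the gauge theory literature. Iqbal--Kashani-Poor \cite{ikp} summed chains of smooth vertices with the Cauchy identity. They isolated the polynomials that we call $N_{kl}$, and they treated flops by inverting the resulting factors. The $N_{kl}$ are specializations of the tangent characters of instanton moduli spaces \cite{ny}. The idea of splitting the hook product of a partition according to its quotient appears in Nekrasov--Okounkov \cite{no} and Maeda--Nakatsu--Takasaki--Tamakoshi \cite{mntt}. Our contribution is to show that, once the hooks are colored, these tools prove the whole theorem, with all three legs present and with arbitrary normal bundles.

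\subsection{Plan of the paper}

Section \ref{sec:dt} fixes notation, states the theorem and recalls the results of \cite{bcy}. Section \ref{sec:vertex} compares vertex terms. Section \ref{sec:gluing} compares edge terms and concludes.

\section{Donaldson-Thomas theory}\label{sec:dt}

\subsection{The generating series}

Let $\cZ$ be a smooth quasi-projective Deligne-Mumford $3$-fold over $\bC$ whose canonical bundle and generic stabilizer are trivial. Let $\gamma$ be a numerical class of compactly supported sheaves of dimension at most one. The invariant $DT_\gamma(\cZ)$ is the Euler characteristic, weighted by Behrend's function, of the Hilbert scheme of substacks of class $\gamma$. We write $DT(\cZ)$ for the generating series of these numbers and $DT_0(\cZ)$ for its zero-dimensional part.

A class is \emph{multi-regular} if, along each curve of its support, the generic stabilizer acts by a multiple of the regular representation. The series $DT_{mr}(\cZ)$ is the multi-regular part of $DT(\cZ)$ divided by $DT_0(\cZ)$. For a crepant resolution $W$, the series $DT_{exc}(W)$ is the part of $DT(W)$ coming from points and contracted curves.

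\subsection{Toric targets}

\subsubsection{The orbifold}

Suppose now that $\cZ$ is toric. Its fan is the cone over a complex of lattice triangles lying at height one in $\bZ^3$. The dual planar graph is the \emph{web diagram}, whose vertices, edges and regions correspond to invariant points, lines and divisors. The isotropy order $n_e$ of an edge $e$ is the lattice length of the dual side.

We assume that $\cZ$ has transverse $A$-singularities. Thus the edges at each vertex can be labeled $e_1,e_2,e_3$ counterclockwise so that the chart there is $[\bC^3/\bZ_n]$, with weights $(1,-1,0)$ and $n=n_{e_3}$. Equivalently, the dual triangle has lattice height one over the side dual to $e_3$. Fix such labels, and orient every edge.

For an edge $e$, let $b,b'\in\bZ^3$ be the lattice points dual to the regions on its right and left. Let $a_0,a_\infty$ be the remaining corners of the triangles at its initial and terminal ends. If $e$ is the third edge at the end $\bullet\in\{0,\infty\}$, put $w_\bullet=a_\bullet$. Otherwise the third edge there is dual to a side joining $b$ or $b'$ to $a_\bullet$. In that case let $w_\bullet$ be the primitive vector along this side, pointing to $a_\bullet$. For compact $e$, let $\delta_e$ be the number of ends where the second case occurs with a side containing $b$, and define $m_e,m'_e$ by
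\begin{equation}\label{eqn:m}
w_0+w_\infty+m_eb+m'_eb'=0 .
\end{equation}
If $n_e>1$, then $m_e,m_e'\in\frac1{n_e}\bZ$ are the degrees of the right and left divisors on the line, and $m_e+m_e'=-2$.

We use the variables of \cite[\S3.3]{bcy}. The variable $q$ records a general point. For $k\in\bZ/n_e$, the variable $q_{e,k}$ records $\cO_x(-kD)$, where $x$ is a general point of the line $e$ and $D$ is its right divisor. Thus $\prod_kq_{e,k}=q$. For compact $e$, the variable $v_e$ records $\cO(-1)$ on the line, tensored with the regular representation. On the resolution we write $u$ in place of $v$.

\subsubsection{The resolution}

The toric crepant resolution $W$ is obtained by cutting the side dual to each edge $e$ at the points
\[
b_k=b+k(b'-b)/n\qquad(n=n_e,\ 0\le k\le n)
\]
and joining these points to $a_0$ and $a_\infty$. (A non-compact edge has only one of the two.) This replaces $e$ by the edges $f_k=f_{e,k}$ dual to $[b_k,b_{k+1}]$, for $0\le k<n$. We orient them like $e$, and when $n>1$ we make them the third edges at their ends. It also creates \emph{exceptional} edges dual to $[b_k,a_\bullet]$, for $0<k<n$. When $e$ is compact, the two exceptional curves with index $k$ are fibers of the Hirzebruch surface dual to $b_k$. We therefore use one name $g_k=g_{e,k}$ for both.

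\begin{lemma}\label{lem:toric}
The compact edges of $W$ have the following data.
\begin{enumerate}
\item If $n_e=1$, then $f_{e,0}$ has the same $m$, $m'$ and $\delta$ as $e$.
\item An exceptional edge has $m=m'=0$, and $\delta$ is even.
\item If $n=n_e>1$, then $f_k$ has $\delta=0$ and degrees
\[
m_k=nm_e+2(n-1-k),\qquad m'_k=-2-m_k .
\]
Moreover $u_{f_k}=u_{f_{k-1}}u_{g_k}^{-2-m_k}$ for $0<k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the vectors $w_\bullet$ are unchanged, because cutting a side does not change its primitive direction. In (2) we have $w_0=-w_\infty=\pm(b'-b)/n$, and both of the relevant sides contain $b_k$. In (3) we have $w_\bullet=a_\bullet$, so $m_kb_k+m_k'b_{k+1}=m_eb+m_e'b'$, which gives the degrees. On the Hirzebruch surface dual to $b_k$, the curves $f_{k-1}$ and $f_k$ are disjoint sections and $f_k^2=m_k'$. Hence $[f_k]=[f_{k-1}]+m'_k[g_k]$.
\end{proof}

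\subsubsection{Statement of the correspondence}

\begin{theorem}\label{thm:global}
Under the substitution
\[
q\mapsto q,\qquad u_{g_{e,k}}\mapsto q_{e,k},\qquad u_{f_{e,0}}\mapsto v_e\prod_{l=1}^{n_e-1}q_{e,l}^{(m_e+2)(n_e-l)},
\]
we have
\[
DT_{mr}(\cZ)=\frac{DT(W)}{DT_{exc}(W)} .
\]
That is, for every monomial in the $v_e$, its coefficients on the two sides are expansions of the same rational function of $q$ and the $q_{e,k}^{1/n_e}$, $0<k<n_e$.
\end{theorem}

The left side is expanded in all the $q_{e,k}$, including $q_{e,0}$. The right side is expanded in the $q_{e,k}$ with $k\neq0$, with Laurent series in $q$ as coefficients. As in \cite{bcy,ross}, any further relations among the variables are left implicit. Our proof is term by term in the gluing formula and uses none of them.

\subsection{The orbifold vertex}

Fix $n\geq1$ and variables $\bq=(q_k)_{k\in\bZ/n}$ with product $q$. Define $\fq_t$ for $t\in\bZ$ by $\fq_0=1$ and $\fq_t=q_t\fq_{t-1}$, so that $\fq_{t+n}=q\fq_t$.

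The boxes of a partition $\nu=(\nu_0\geq\nu_1\geq\cdots)$ are the pairs $(i,j)$ with $0\le i<\nu_j$. A box has \emph{content} $i-j$, and its \emph{color} is its content modulo $n$. We call $\nu$ \emph{balanced} if all colors occur equally often. With $\nu'$ the conjugate partition, the sets
\[
S(\nu)=\{\nu_j-j-1: j\geq0\},\qquad T(\nu)=\{i-\nu'_i: i\geq0\}
\]
are complementary in $\bZ$ \cite[I.(1.7)]{mac}. The pair $(i,j)$ is a box exactly when $s=\nu_j-j-1$ exceeds $t=i-\nu_i'$. Its hook then has one box of each content $t+1,\dots,s$, and we give it the \emph{hook weight}
\[
h=q_{t+1}\cdots q_s=\fq_s/\fq_t .
\]
Let $H(\nu)$ be the multiset of hook weights.

We write an alphabet as the sum of its letters. Put
\[
X_\nu=\sum_{t\in T(\nu)}\fq_t,\qquad Y_\nu=\sum_{s\in S(\nu)}\fq_s^{-1}.
\]
For any two alphabets $X,Y$, the skew Schur functions define a matrix indexed by partitions,
\[
G(X,Y)_{\sigma,\tau}=\sum_\eta s_{\sigma/\eta}(X)\,s_{\tau/\eta}(Y).
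\]
For balanced $\nu$ and arbitrary $\alpha,\beta$, the \emph{reduced vertex} is
\begin{equation}\label{eqn:P}
P^n_{\alpha,\beta,\nu}(\bq)=q_0^{-|\alpha|}\,G(X_\nu,Y_\nu)_{\beta,\alpha'}\prod_{h\in H(\nu)}\frac1{1-h}.
\end{equation}
The $r$th power sums of $X_\nu$ and $Y_\nu$ are Laurent polynomials divided by $1-q^r$. Hence the entries of $G(X_\nu,Y_\nu)$ are rational functions whose denominators involve only $q$, and \eqref{eqn:P} is rational.

\subsection{The gluing formula}

An \emph{assignment} places on each edge $e$ a partition $\nu_e$ that is balanced modulo $n_e$, and is empty if $e$ is non-compact. A compact edge has the weight
\[
E_e(\nu)=(-1)^{(m_e+\delta_e)|\nu|}\,v_e^{|\nu|/n_e}\prod_{(i,j)\in\nu}q_{e,i-j}^{\,1-m_ei-m_e'j}.
\]
A vertex $p$ has the weight $P_p=P^{n_{e_3}}_{\alpha,\beta,\nu}(\bq)$. Here $\alpha,\beta,\nu$ are the partitions on $e_1,e_2,e_3$, each conjugated if its edge points toward $p$. The variables are $q_k=q_{e_3,k}$ if $e_3$ points away from $p$, and $q_k=q_{e_3,-k}$ otherwise.

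\begin{theorem}[\cite{bcy}, Theorems 10 and 12]\label{thm:bcy}
The series $DT_{mr}(\cZ)$ is obtained from
\[
\sum_{\mathrm{assignments}}\ \prod_{e\ \mathrm{compact}}E_e(\nu_e)\prod_pP_p
\]
by changing the sign of $q$ and of every $q_{e,0}$.
\end{theorem}

\begin{remark}
This is the multi-regular case of the cited theorems, normalized as in \cite{ross}. In the notation of \cite{bcy} we have $O_\nu=1$, $\fq_{\bullet-\nu'}=X_\nu$ and $\overline{\fq_{\bullet-\nu}}=q_0^{-1}Y_\nu$. Their vertex, divided by its value at empty partitions, is therefore \eqref{eqn:P} times a monomial $q^{-A_\alpha}\overline{q^{-A_{\beta'}}}$. For $n>1$ this monomial cancels the $A$-factors in their edge terms. For $n=1$ we have $A_\alpha=\sum_{(i,j)\in\alpha}i$, and we move the monomial into the terms of $e_1$ and $e_2$. This raises their $\tilde m$ or $\tilde m'$ by one, and the results are the numbers in \eqref{eqn:m}. Each increase of $\tilde m$ is also counted by $\delta_e$, so the sign is unchanged.
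\end{remark}

\subsubsection{The resolved vertex}

Applied to $W$, Theorem \ref{thm:bcy} computes $DT(W)/DT_0(W)$. Consider a vertex of $\cZ$ whose third edge points outward and has order $n>1$. Over it lies a chain of $n$ vertices of $W$. The $k$th of these, for $0\le k<n$, has edges $(g_{k+1},g_k,f_k)$, where $g_0$ and $g_n$ stand for $e_2$ and $e_1$.

Substitute $u_{g_k}=q_k$ for $0<k<n$. By Lemma \ref{lem:toric}(2), a partition $\tau$ on $g_k$ then has weight $(qq_k)^{|\tau|}$. Place $\alpha,\beta$ on $e_1,e_2$ and $\lambda=(\lambda^0,\dots,\lambda^{n-1})$ on $f_0,\dots,f_{n-1}$. The sum over the exceptional edges of the chain is
\begin{equation}\label{eqn:R}
R_{\alpha,\beta,\lambda}=\sum_{\tau_1,\dots,\tau_{n-1}}\ \prod_{k=1}^{n-1}(qq_k)^{|\tau_k|}\prod_{k=0}^{n-1}P^1_{\tau_{k+1}',\tau_k,\lambda^k}(q),\qquad \tau_0=\beta,\quad\tau_n=\alpha'.
\end{equation}
It lies in $\bQ((q))[[q_1,\dots,q_{n-1}]]$.

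\section{The vertex correspondence}\label{sec:vertex}

Define the \emph{exceptional degree} of a monomial by giving $q$ degree $0$ and each of $q_1,\dots,q_{n-1}$ degree $1$. Thus $q_0$ has degree $1-n$, and the degree of $\fq_t$ is the residue of $t$ in $\{0,\dots,n-1\}$. Split $H(\nu)$ into $H_+$, $H_0$ and $H_-$ according to the sign of this degree, and put
\[
M_\nu=\prod_{h\in H_-}(-h).
\]

\begin{theorem}\label{thm:vertex}
If $\nu$ is balanced and $\lambda$ is its $n$-quotient, then
\[
\frac{R_{\alpha,\beta,\lambda}}{R_{\emptyset,\emptyset,\emptyset}}=M_\nu\,P^n_{\alpha,\beta,\nu}(\bq)
\]
as rational functions.
\end{theorem}

\subsection{Quotients}

Adding a box of content $c$ to $\nu$ replaces $c-1$ by $c$ in $S(\nu)$. So if $\nu$ has $d_c$ boxes of content $c$, then
\begin{equation}\label{eqn:maya}
\mathbf 1_{S(\nu)}(c)-\mathbf 1_{S(\emptyset)}(c)=d_c-d_{c+1}.
\end{equation}
The sets $S(\nu)$ are exactly the subsets of $\bZ$ for which the left side has finite support and sum zero. By \eqref{eqn:maya}, $\nu$ is balanced exactly when the sum over each residue class modulo $n$ is zero. Hence the equation
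\begin{equation}\label{eqn:quot}
S(\nu)=\bigsqcup_{k=0}^{n-1}\bigl(k+nS(\lambda^k)\bigr)
\end{equation}
defines a bijection from balanced partitions $\nu$ to $n$-tuples of partitions $\lambda$, called the \emph{$n$-quotient}. The same equation holds with $T$ in place of $S$. We record what we need about it.

\smallskip
(a) Since $S(\nu')=-1-T(\nu)$, the quotient of $\nu'$ is $((\lambda^{n-1})',\dots,(\lambda^0)')$.

\smallskip
(b) A hook weight $\fq_s/\fq_t$ lies in $H_0$ exactly when $s\equiv t\pmod n$. Hence $H_0=\bigsqcup_kH(\lambda^k)$. Here and below, objects attached to $\lambda^k$ are formed with $n=1$ and the single variable $q$.

\smallskip
(c) We have $X_\nu=\sum_kX_k$ and $Y_\nu=\sum_kY_k$, where $X_k=\fq_kX_{\lambda^k}$ and $Y_k=\fq_k^{-1}Y_{\lambda^k}$.

\smallskip
Give the box $(i,j)$ of $\lambda^k$ the weight $z=\fq_kq^{i-j}=\fq_c$, where $c=k+n(i-j)$. Let $B_k$ be the alphabet of these weights, and let $*$ invert all variables. Adding this box replaces $c-n$ by $c$ in $S(\nu)$, and $c$ by $c-n$ in $T(\nu)$. Starting from the empty partition, we find
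\begin{equation}\label{eqn:XY}
X_k=\frac{\fq_k}{1-q}+\frac{1-q}{q}B_k,\qquad Y_k=\frac{q\,\fq_k^{-1}}{1-q}+(1-q)B_k^*.
\end{equation}
By \eqref{eqn:maya}, the same step adds to $\nu$ one box of each content $c-n+1,\dots,c$. Therefore $|\nu|=n\sum_k|\lambda^k|$, and
\begin{equation}\label{eqn:content}
\prod_{(i,j)\in\nu}q_{i-j}^{\,j-i}=\prod_{k}\prod_{z\in B_k}\prod_{l=0}^{n-1}\frac{\fq_l}{z}.
\end{equation}
Indeed, $\prod_{r=c-n+1}^cq_r^{-r}=\prod_{l=0}^{n-1}(\fq_l/\fq_c)$: both sides equal $\prod_{l=1}^{n-1}q_l^{n-l}$ at $c=0$, and both are multiplied by $q_{c+1}^{-n}$ when $c$ increases by one.

\subsection{Hook weights}

Let $N_{kl}$ be $Y_kX_l$ minus its value at $\nu=\emptyset$. By \eqref{eqn:XY}, it is the Laurent polynomial
\begin{equation}\label{eqn:N}
N_{kl}=\fq_lB_k^*+\fq_k^{-1}B_l+(q-2+q^{-1})B_k^*B_l .
\end{equation}

\begin{lemma}\label{lem:hooks}
We have
\begin{gather}
\sum_{k<l}N_{kl}=\sum_{h\in H_+}h+\sum_{h\in H_-}h^{-1},\label{eqn:half}\\
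\prod_k\prod_{z\in B_k}\prod_{l=0}^{n-1}\Bigl(\frac{\fq_l}{z}\Bigr)^{\sgn(l-k)}=\prod_{h\in H_+}h\prod_{h\in H_-}h^{-1}.\label{eqn:det}
\end{gather}
\end{lemma}

\begin{proof}
Put $N=\sum_{k,l}N_{kl}=Y_\nu X_\nu-Y_\emptyset X_\emptyset$. The terms of $Y_\nu X_\nu$ are the monomials $\fq_t/\fq_s$ with $s\in S(\nu)$ and $t\in T(\nu)$. Such a term has total degree $t-s\neq0$ in $q_0,\dots,q_{n-1}$. The terms of negative total degree are precisely the inverse hook weights, and all terms of $Y_\emptyset X_\emptyset$ have positive total degree. By \eqref{eqn:N} we have $N_{kl}^*=N_{lk}$, so $N^*=N$. It follows that
\begin{equation}\label{eqn:total}
N=\sum_{h\in H(\nu)}(h+h^{-1}).
\end{equation}
Now $N_{kl}$ is homogeneous of exceptional degree $l-k$. Taking the part of \eqref{eqn:total} of positive exceptional degree gives \eqref{eqn:half}.

To obtain \eqref{eqn:det}, apply to \eqref{eqn:half} the homomorphism $\sum_xc_xx\mapsto\prod_xx^{c_x}$, where $x$ runs over monomials and $c_x\in\bZ$. It sends every multiple of $q-2+q^{-1}$ to $1$. So by \eqref{eqn:N} it sends $N_{kl}$ to $\prod_{z\in B_k}(\fq_l/z)\prod_{z\in B_l}(z/\fq_k)$.
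\end{proof}

\subsection{Summing the chain}

For an alphabet $A$, write $\Omega(A)=\prod_{x\in A}(1-x)^{-1}$. The skew Cauchy identity and the branching rule \cite[I.5, Example 26 and (5.10)]{mac} state that
\begin{gather*}
\sum_\tau s_{\tau/\eta}(Y)s_{\tau/\zeta}(\tilde X)=\Omega(Y\tilde X)\sum_\kappa s_{\eta/\kappa}(\tilde X)s_{\zeta/\kappa}(Y),\\
\sum_\eta s_{\sigma/\eta}(X)s_{\eta/\kappa}(\tilde X)=s_{\sigma/\kappa}(X+\tilde X).
\end{gather*}
Together they give the matrix identity
\begin{equation}\label{eqn:cauchy}
G(X,Y)\,G(\tilde X,\tilde Y)=\Omega(Y\tilde X)\,G(X+\tilde X,Y+\tilde Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Skew Schur functions are homogeneous, so
\[
G(X_k,Y_k)_{\tau_k,\tau_{k+1}}=\fq_k^{|\tau_k|-|\tau_{k+1}|}\,G(X_{\lambda^k},Y_{\lambda^k})_{\tau_k,\tau_{k+1}}.
\]
The product of these $n$ prefactors is $(q_0/q)^{|\alpha|}\prod_{k=1}^{n-1}q_k^{|\tau_k|}$. Insert \eqref{eqn:P} into \eqref{eqn:R}, and use (b), \eqref{eqn:cauchy} and (c):
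\begin{align*}
R_{\alpha,\beta,\lambda}&=q_0^{-|\alpha|}\,\bigl(G(X_0,Y_0)\cdots G(X_{n-1},Y_{n-1})\bigr)_{\beta,\alpha'}\prod_{h\in H_0}\frac1{1-h}\\
&=q_0^{-|\alpha|}\,G(X_\nu,Y_\nu)_{\beta,\alpha'}\ \Omega\Bigl(\sum_{k<l}Y_kX_l\Bigr)\prod_{h\in H_0}\frac1{1-h}.
\end{align*}
These are identities of Laurent series in $q_1,\dots,q_{n-1}$ over $\bQ((q))$. They converge because, for $k<l$, the alphabet $Y_kX_l$ is $q_{k+1}\cdots q_l$ times a Laurent series in $q$.

When all partitions are empty, only the factor $\Omega$ remains. Dividing by $R_{\emptyset,\emptyset,\emptyset}$ therefore replaces that factor by $\Omega(\sum_{k<l}N_{kl})$. By \eqref{eqn:half}, this equals
\[
\prod_{h\in H_+}\frac1{1-h}\prod_{h\in H_-}\frac1{1-h^{-1}}=M_\nu\prod_{h\in H_+\sqcup H_-}\frac1{1-h}.
\]
Comparison with \eqref{eqn:P} finishes the proof.
\end{proof}

\begin{example}
Let $n=2$ and $\nu=(2,2)$. Then $\lambda=((1),(1))$, $B_0=1$ and $B_1=q_1$. The hook weights are $H_+=\{qq_1\}$, $H_0=\{q,q\}$ and $H_-=\{q_0\}$. Formula \eqref{eqn:N} gives $N_{01}=qq_1+q^{-1}q_1=qq_1+q_0^{-1}$, in agreement with \eqref{eqn:half}, and $M_\nu=-q_0$.
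\end{example}

\begin{remark}
Starting from the closed formula \eqref{eqn:P}, rather than the operator formula used in \cite{ross}, conceals no work. The operator formula involves the product, over increasing $t\in\bZ$, of $G(\fq_t,0)$ for $t\in T(\nu)$ and $G(0,\fq_t^{-1})$ for $t\in S(\nu)$. By \eqref{eqn:cauchy} this product is $\Omega(A)G(X_\nu,Y_\nu)$, where $A$ is the part of $Y_\nu X_\nu$ of positive total degree. By \eqref{eqn:total}, dividing $\Omega(A)$ by its value at $\nu=\emptyset$ leaves the hook product in \eqref{eqn:P}.
\end{remark}

\section{Compatibility with the edge terms}\label{sec:gluing}

\begin{proposition}\label{prop:edge}
Let $e$ be a compact edge with $n=n_e>1$, and let $\nu$ be balanced with quotient $\lambda$. Under the substitution of Theorem \ref{thm:global}, and with $q_k=q_{e,k}$,
\[
\prod_{k=0}^{n-1}E_{f_k}(\lambda^k)=M_\nu^{-2}\,E_e(\nu).
\]
\end{proposition}

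\begin{proof}
Write $m=m_e$. Since $m_e'=-2-m$, the exponent in $E_e$ is
\[
1-mi-m_e'j=(i+j+1)+(m+1)(j-i).
\]
The box $(i,j)$ lies in exactly $i+j+1$ hooks. Hence \eqref{eqn:content} gives
\begin{equation}\label{eqn:EZ}
E_e(\nu)=(-1)^{m|\nu|}\prod_{h\in H(\nu)}h\ \prod_k\prod_{z\in B_k}\Bigl[v_e\prod_{l=0}^{n-1}(\fq_l/z)^{m+1}\Bigr].
\end{equation}
The same splitting of the exponent applies to each $f_k$, where $q^{j-i}=\fq_k/z$. Using (b) and the congruence $m_k\equiv nm\pmod 2$, we get
\begin{equation}\label{eqn:EW}
\prod_kE_{f_k}(\lambda^k)=(-1)^{m|\nu|}\prod_{h\in H_0}h\ \prod_k\prod_{z\in B_k}\Bigl[u_{f_k}(\fq_k/z)^{m_k+1}\Bigr].
\end{equation}
The two brackets are related by
\begin{equation}\label{eqn:u}
u_{f_k}(\fq_k/z)^{m_k+1}=v_e\prod_{l=0}^{n-1}(\fq_l/z)^{m+1+\sgn(l-k)},
\end{equation}
an identity in an indeterminate $z$. For $k=0$ it is the substitution for $u_{f_0}$, because $\prod_{l=0}^{n-1}\fq_l=\prod_{l=1}^{n-1}q_l^{n-l}$ and $m_0+1=n(m+2)-1$. Passing from $k-1$ to $k$ multiplies the right side by $z^2/(\fq_{k-1}\fq_k)$. It does the same to the left side, since Lemma \ref{lem:toric}(3) gives $m_{k-1}=m_k+2$ and $u_{f_k}/u_{f_{k-1}}=(\fq_{k-1}/\fq_k)^{m_k+2}$.

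By \eqref{eqn:u} and \eqref{eqn:det}, the ratio of \eqref{eqn:EW} to \eqref{eqn:EZ} is
\[
\prod_{h\in H_+\sqcup H_-}h^{-1}\cdot\prod_{h\in H_+}h\prod_{h\in H_-}h^{-1}=M_\nu^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $q$, the $v_e$, and the $q_{e,k}$ with $k\neq0$ as coordinates. On both $\cZ$ and $W$, the sign change in Theorem \ref{thm:bcy} is then $q\mapsto-q$. It commutes with the substitution, so we may ignore it.

Apply Theorem \ref{thm:bcy} to $W$, and sum first over the partitions on the exceptional edges. This produces one factor $R$ for each orbifold vertex of $\cZ$. The series $DT_{exc}(W)/DT_0(W)$ is the term in which all other edges are empty, namely the product of the $R_{\emptyset,\emptyset,\emptyset}$. So $DT(W)/DT_{exc}(W)$ is a sum over partitions on the edges $f_{e,k}$, with a factor $R/R_{\emptyset,\emptyset,\emptyset}$ at each orbifold vertex. By \eqref{eqn:quot}, its terms are in bijection with the assignments for $\cZ$. We compare corresponding terms.

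Vertices with trivial isotropy have the same weight on both sides. So do edges with $n_e=1$, by Lemma \ref{lem:toric}(1). Every other vertex is an end of exactly one edge $e$ with $n=n_e>1$. Let $\nu$ be the partition on such an edge.

At the initial end of $e$, Theorem \ref{thm:vertex} says that the weight for $W$ is $M_\nu$ times the weight for $\cZ$. Seen from the terminal end, right and left are exchanged and the edges $f_k$ point inward. So there $R$ is formed with the tuple $((\lambda^{n-1})',\dots,(\lambda^0)')$ and the variables $q_{e,-k}$. By (a), Theorem \ref{thm:vertex} applies again, now to $\nu'$. The hook weights of $\nu'$ in the variables $q_{e,-k}$ are those of $\nu$ in the variables $q_{e,k}$, and the exceptional degree is the same in both. The factor is therefore $M_\nu$ again.

If $e$ is non-compact, then $\nu=\emptyset$ and $M_\nu=1$. If $e$ is compact, the two factors $M_\nu$ cancel the factor $M_\nu^{-2}$ of Proposition \ref{prop:edge}. Thus corresponding terms are equal as rational functions. Only finitely many assignments contribute to each monomial in the $v_e$, and the theorem follows.
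\end{proof}

\end{document}
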